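# Supercurrents Beyond the Checkerboard Limit in a Fully Frustrated Josephson-Junction Array

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fully frustrated square array in which alternate columns of junctions have critical current $\mu I_0$ is shown to have stable zero-voltage states above its accepted critical current. On a cylinder it can carry currents arbitrarily close to the unfrustrated value $I_0$ for every $\mu\le1$, which is optimal. In the infinite array with no transverse current, Simkin's upper critical current is exceeded for all $1/3\le\mu\le1$. For $\mu=1$ the maximal current is at least $I_0/\sqrt2$, compared with the checkerboard value $(\sqrt2-1)I_0$. Stability is proved against perturbations of all wavelengths.

---

At half a flux quantum per plaquette, the vortices of a square Josephson-junction array order in a checkerboard [1,2]. Benz *et al.* [3] found that this pattern carries at most $\sqrt2-1$ per junction, in units of the junction critical current $I_0$. In the model of Berge *et al.* [4], every second column of vertical junctions is weakened by a factor $\mu$. Simkin [5] treated this model under a horizontal current, using a $2\times2$ cell. He found that the nonchiral state becomes unstable at $I_{c1}$ and that, for $\mu>0.2137\ldots$, the chiral state ends at $I_{c2}$:

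$$I_{c1}=\frac{\sqrt{1-2\mu-3\mu^2}}{1-\mu},\qquad I_{c2}=\frac{r^2}{2(r+1)},\quad r=\sqrt{1+1/\mu}. \tag{1}$$

Later work on the uniform array has kept $\sqrt2-1$ as the static limit. Kim and Minnhagen [6] found that contacts lower the threshold, to $0.35$ for uniform injection on a cylinder, and described $\sqrt2-1$ as an upper limit. Fisher *et al.* [7] considered a bias with two components. Marconi *et al.* [8] raised the threshold with a transverse *ac* drive, which in effect weakens the transverse junctions. Metastable vortex stripes are known in anisotropic arrays [9].

In this article I show that (1) does not give the largest zero-voltage current. Let $I$ and $J$ be the mean currents per horizontal and per vertical junction. The results are as follows.

- **(A)** The exact stability limit of the nonchiral state at transverse current $J$ is Eq. (7) below. It tends to $1$ as $J\to(1-\mu)/2$. On a cylinder with an odd number of columns no transverse source is needed, and stable states with $I\to1$ exist for every $0<\mu\le1$.
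- **(B)** For every $1/3\le\mu\le1$, the infinite array has a stable state of period $2\times3$ with $J=0$ and $I>I_{c2}$.
- **(C)** For $\mu=1$ and every even $L\ge4$, it has a stable state of period $2\times L$ with $J=0$ and $I>(1-1.2/L)/\sqrt2$.
- **(D)** For $\mu\le0.16$, no stable state of period $2\times L$ with $J=0$ carries more than $I_{c1}$, whatever $L$ is.

Let $h_{ij}$ and $v_{ij}$ be the gauge-invariant phases of the junctions that leave node $(i,j)$ to the right and upward. Columns with even $i$ are strong and those with odd $i$ are weak. A static state conserves current at each node and obeys

$$h_{ij}+v_{i+1,j}-h_{i,j+1}-v_{ij}=\pi \pmod{2\pi}. \tag{2}$$

The stiffness $k_b$ of a junction $b$ is its critical current times the cosine of its phase. Under a change $\xi$ of the node phases, the second variation of the energy is $Q=\sum_b k_b(\Delta_b\xi)^2$. I call a state *stable* if $Q\ge\kappa\sum_b(\Delta_b\xi)^2$ for some $\kappa>0$ and all finitely supported $\xi$. In a finite array such a state is a strict local minimum of the biased energy, up to a global phase. It is therefore asymptotically stable under resistively shunted dynamics.

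Consider states of period two in $i$. Adding (2) for two neighbouring plaquettes shows that $h_{0j}+h_{1j}$ is independent of $j$ modulo $2\pi$. The general solution of (2) is then

$$h_{0j}=\phi+d_j,\quad h_{1j}=\phi-d_j,\quad v_{0j}=\beta_j,\quad v_{1j}=\pi+\beta_j+t_j,\qquad t_j=d_{j+1}-d_j. \tag{3}$$

I write $c=\cos\phi$, so that $I=\sin\phi\,\langle\cos d_j\rangle$, the average being over rows. The strong and weak vertical stiffnesses are $k_j=\cos\beta_j$ and $k_j'=-\mu\cos(\beta_j+t_j)$.

Some stiffnesses will be negative. To control them I combine two standard devices, a splitting of the energy into plaquettes and the series law for signed networks (see, e.g., [10]). Write $[u,v]=uv/(u+v)$. In a given column of plaquettes, let $z_j$ be $\xi$ on the weak side minus $\xi$ on the strong side. If $X$ and $Y$ are the changes of phase on the strong and weak sides of plaquette $j$, then $Y-X=z_{j+1}-z_j$ and

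$$kX^2+k'Y^2=\frac{(kX+k'Y)^2}{k+k'}+[k,k']\,(z_{j+1}-z_j)^2. \tag{4}$$

Assume $k_j+k_j'>0$ and put $K_j=[k_j,k_j']$. Each vertical junction borders one plaquette whose strong side is on the left and one whose strong side is on the right. Give these the shares $\lambda_j^+\ge0$ and $\lambda_j^-=1-\lambda_j^+\ge0$ of its stiffness. By (4), $Q$ is a sum of squares plus, for each column of plaquettes, one of the two forms

$$Q_\pm=\sum_j\left\{\cos(\phi\pm d_j)\,z_j^2+\lambda_j^\pm K_j\,(z_{j+1}-z_j)^2\right\}. \tag{5}$$

*A periodic state is stable if both forms are bounded below by a positive multiple of $\sum z_j^2$.* Indeed, $Q$ then controls every horizontal difference. It also controls $kX+k'Y$ in at least one plaquette next to each vertical junction, and hence every vertical difference.

I begin with the nonchiral state $d_j=0$, $\beta_j=\beta$, where $|\beta|<\pi/2$. It conserves current for all $\phi$ and $\beta$, with $I=\sin\phi$ and $J=\frac12(1-\mu)\sin\beta$. For $\mu<1$ we have $K=-\mu\cos\beta/(1-\mu)$, and equal shares give $Q_\pm\ge(c+2K)\sum z_j^2$. The state is therefore stable if

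$$c>\frac{2\mu\cos\beta}{1-\mu}. \tag{6}$$

For the converse, take the *staggered mode*: $\xi=(-1)^j\mu$ on strong columns and $\xi=(-1)^j$ on weak ones, cut off outside a large box. Its contribution to $Q$ per pair of nodes is $2(1-\mu)\{(1-\mu)c-2\mu\cos\beta\}$. Thus (6) is sharp, and the threshold of the chiral instability is

$$I_{c1}(\mu,J)^2=1-\frac{4\mu^2}{(1-\mu)^2}\left(1-\frac{4J^2}{(1-\mu)^2}\right),\qquad |J|<\frac{1-\mu}{2}. \tag{7}$$

At $J=0$ this is (1). As $\beta\to\pi/2$ the vertical junctions lose their stiffness and the threshold tends to $1$. This is a static counterpart of the mechanism of [8].

The transverse current can be a persistent one. Take columns $i=0,\dots,2N$, each closed into a ring of $M\ge3$ junctions, and inject the current uniformly at the two ends. This is the geometry simulated in [11]. For $\mu<1$, condition (6) is still sufficient, since the unused shares of the end columns are positive.

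A different sharing covers $\mu=1$ as well. Replacing $\mu$ by $1$ only lowers $Q$. Label the plaquettes between columns $2l$ and $2l+1$ by $q=N-l$, and those between $2l+1$ and $2l+2$ by $q=l+1$. Give a plaquette with label $q$ the stiffnesses

$$k=\frac qN\cos\beta,\qquad k'=-\frac q{N+1}\cos\beta .$$

The shares of every vertical junction add up to one, including those at the ends. Moreover $k+k'>0$ and $[k,k']=-q\cos\beta\ge-N\cos\beta$. By (4), the state is stable if $c>4N\cos\beta$.

The flux through the first ring fixes $M\beta$ modulo $2\pi$, and (2) then takes care of the other rings. Some allowed $\beta$ satisfies $0<\cos\beta\le2\pi/M$. Hence a stable state exists at every current with

$$\sqrt{1-I^2}>\frac{4\pi}{M}\min\left\{2N,\ \frac{\mu}{1-\mu}\right\}. \tag{8}$$

The largest stable current thus tends to $1$ as $M\to\infty$. If the axial flux is adjustable, $\beta$ is arbitrary and the supremum equals $1$ at every size. No static state carries more than $1$, so this is optimal, and (A) is proved. For $\mu=1$ the total current circulating around the cylinder is only $\sin\beta$, less than the critical current of one junction.

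I now turn to the upper critical current under the condition $J=0$ imposed in [5]. Define

$$W(t)=|1-\mu e^{it}|,\qquad W'(t)=\frac{\mu\sin t}{W(t)} .$$

The number $e^{i\beta_j}(1-\mu e^{it_j})$ has imaginary part $2J$ and real part $k_j+k_j'$. So $J=0$ gives $k_j+k_j'=\pm W(t_j)$. The lower sign is unstable, as one sees by taking $\xi=1$ on a very long rectangle one period high whose long sides cut these junctions. With the upper sign,

$$\sin\beta=W'(t),\qquad k=\frac{1-\mu\cos t}{W},\qquad k'=\frac{\mu(\mu-\cos t)}{W}, \tag{9}$$

$$K(t)=\frac{\mu(\mu-\cos t)(1-\mu\cos t)}{W^3}=\frac14\left(W-\frac{(1-\mu^2)^2}{W^3}\right). \tag{10}$$

Current conservation at the strong nodes becomes

$$2c\sin d_j=W'(t_{j-1})-W'(t_j), \tag{11}$$

and conservation at the weak nodes follows from $J=0$. The chiral state of [5] is the solution $d_j=(-1)^jd$, in which the factor $\cos d$ reduces the current of every row. Longer periods allow some rows to escape this reduction.

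The simplest example repeats the sequence $d_j=-a,0,a$. It solves (11) when

$$c=\frac{\mu}{2W(a)}+\frac{\mu\cos a}{W(2a)},\qquad\text{and then}\qquad I=\frac{1+2\cos a}{3}\sqrt{1-c^2}. \tag{12}$$

Put $p=\cos(\phi+a)$, $g=\cos(\phi-a)$, $K_1=K(a)$ and $K_2=K(2a)$. Share $K_2$ equally between the two forms (5). Give each $K_1$ link entirely to the form in which it touches the coefficient $p$ if $K_1\ge0$, and to the other form if $K_1<0$. Both forms then break into disjoint blocks of three variables:

$$\begin{aligned}
&cz_0^2+K_1(z_0-z_1)^2+pz_1^2+\tfrac12K_2(z_1-z_2)^2+gz_2^2 &&(K_1\ge0),\\
&cz_0^2+K_1(z_0-z_1)^2+gz_1^2+\tfrac12K_2(z_1-z_2)^2+pz_2^2 &&(K_1<0).
\end{aligned}$$

Eliminating the two variables that do not multiply $p$ shows that a block is positive definite if

$$\Delta=\begin{cases}p+[c,K_1]+[g,K_2/2], & K_1\ge0,\\[2pt] p+\big[\,g+[c,K_1],\,K_2/2\,\big], & K_1<0,\end{cases} \tag{13}$$

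and the denominators of all the brackets are positive. The blocks increase with each coefficient, so lower bounds on $c,p,g,K_1,K_2$ may be used.

I cover $1/3\le\mu\le1$ by nine intervals $[\mu_1,\mu_2]$ and keep $a$ fixed on each. The following facts reduce every estimate to endpoint values.

First, at fixed $t$,

$$\frac{\partial\ln(\mu/W)}{\partial\ln\mu}=\frac{1-\mu\cos t}{W^2}\ge\frac1{1+\mu}. \tag{14}$$

So $c$ and $p$ increase with $\mu$, and $g$ is smallest at an endpoint.

Second, for $\mu\ge\cos t$ the last form of (10) shows that $K$ is nonnegative and increasing in $\mu$. For $\mu<\cos t$ write $-K=ku$, with $u=\mu(\cos t-\mu)/W^2$. Here $k$ decreases with $\mu$, while $u$ has a single maximum at $\mu=\cos t/(1+\sin t)$. This gives $K_1\ge-k(\mu_1)u(\mu_2)$ on the first four intervals. In all other cases $K\ge K(\mu_1)$.

The table lists the resulting values of these elementary formulas. The last column is rounded up and the other computed entries are rounded down.

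| $[\mu_1,\mu_2]$ | $a$ | $c$ | $p$ | $g$ | $K_1$ | $K_2$ | $\Delta$ | $I(\mu_2)$ | $I_{c2}(\mu_2)$ |
|---|---|---|---|---|---|---|---|---|---|
| 1/3, 0.34 | 30° | 0.5554 | 0.0652 | 0.8968 | −0.3307 | −0.0675 | 0.006 | 0.749 | 0.661 |
| 0.34, 0.355 | 31.5° | 0.5549 | 0.0385 | 0.9078 | −0.3292 | −0.0453 | 0.009 | 0.732 | 0.647 |
| 0.355, 0.40 | 33° | 0.5690 | 0.0294 | 0.9251 | −0.3460 | −0.0206 | 0.015 | 0.675 | 0.610 |
| 0.40, 0.48 | 37° | 0.6066 | 0.0060 | 0.9629 | −0.3110 | 0.0486 | 0.028 | 0.579 | 0.560 |
| 0.48, 0.56 | 43° | 0.6556 | −0.0355 | 0.9944 | −0.2040 | 0.1516 | 0.032 | 0.527 | 0.522 |
| 0.56, 0.63 | 48° | 0.6860 | −0.0817 | 0.9906 | −0.0902 | 0.2301 | 0.020 | 0.502 | 0.496 |
| 0.63, 0.70 | 51.5° | 0.7050 | −0.1162 | 0.9788 | 0.0059 | 0.2823 | 0.012 | 0.477 | 0.475 |
| 0.70, 0.81 | 56° | 0.6919 | −0.2116 | 0.9601 | 0.1008 | 0.3320 | 0.017 | 0.451 | 0.448 |
| 0.81, 1 | 61° | 0.6816 | −0.3095 | 0.9314 | 0.1968 | 0.3890 | 0.004 | 0.419 | 0.415 |

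In every line $\Delta$ and the denominators in (13) are positive, so the state is stable on the whole interval.

It remains to compare the currents inside the intervals. By (12), (14) and (1),

$$-\frac{\partial\ln I}{\partial\ln\mu}\ge\frac{c^2}{(1-c^2)(1+\mu)},\qquad
-\frac{d\ln I_{c2}}{d\ln\mu}=\frac{r+2}{2(r+1)(1+\mu)}\le\frac{1}{\sqrt2\,(1+\mu)} .$$

Where $c\ge0.644$, the ratio $I/I_{c2}$ therefore decreases with $\mu$, and the last two columns show that it exceeds one. Values $c<0.644$ occur only in the first four lines, and there $I>0.765(1+2\cos a)/3$. This exceeds $0.68>I_{c2}(1/3)$ in the first three lines and $0.66>I_{c2}(0.4)$ in the fourth. Since $I_{c2}$ decreases with $\mu$, (B) follows. For example, these states carry $0.757$ instead of $0.667$ at $\mu=1/3$, and $0.599$ instead of $0.549$ at $\mu=1/2$.

For the uniform array the gain is much larger. At $\mu=1$ and $0<|t|\le\pi$ we have $W'=\operatorname{sgn}(t)\cos(t/2)$ and $k=k'=2K=|\sin(t/2)|$. Fix $\phi=45^\circ$ and $L=2n\ge4$. I look for a solution of period $L$ with

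$$0<d_1<\dots<d_n<90^\circ,\qquad d_{1-j}=-d_j .$$

It describes vortex stripes running across the current, interrupted once per period by a row of reversed vorticity. Put $\epsilon_j=t_j/2$ for $0\le j<n$, so that $\epsilon_0=d_1$. Equation (11) reads

$$\cos\epsilon_j=\cos\epsilon_{j-1}-\sqrt2\sin d_j,\qquad d_{j+1}=d_j+2\epsilon_j\qquad(1\le j<n), \tag{15}$$

$$\sqrt2\sin d_n-\cos d_n=\cos\epsilon_{n-1}. \tag{16}$$

Increase $d_1$ from zero. The recursion (15) defines positive $\epsilon_j$ and increasing $d_j$, continuously in $d_1$, at least until $d_n$ reaches $90^\circ$: up to that point all $\epsilon_j$ stay below $90^\circ$, so the cosines stay in range. The left side of (16) minus the right side starts at $-2$ and is positive when $d_n=90^\circ$. A solution therefore exists for every $n$.

Write $a=d_n$, $b=d_{n-1}$ and $\epsilon=(a-b)/2$. Then

$$\text{(i)}\ \ \sqrt2\sin a-\cos a=\cos\epsilon,\qquad\qquad\text{(ii)}\ \ \sqrt2\sin b\le1-\cos\epsilon .$$

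Using these in turn gives $a<71^\circ$ by (i), $b<7^\circ$ by (ii), $a<65.6^\circ$ by (i), and $b<6^\circ$ by (ii). Since $\epsilon<a/2$, (i) also gives $a>64^\circ$. Thus $29^\circ<\epsilon<33^\circ$.

The only negative coefficient of $Q_+$ in a period is $\cos(45^\circ+a)>-0.352$, in row $n$. Give $Q_+$ the whole link between rows $n-1$ and $n$, and half of the link between rows $n$ and $n+1$. Treat $Q_-$ by reflection, and share the remaining links equally. The two rows next to row $n$ have coefficients $\cos(45^\circ+b)>0.629$ and $\cos(45^\circ-a)>0.936$. The corresponding links are $\frac12\sin\epsilon>0.242$ and $\frac14\sin a>0.224$. Since

$$[0.629,\,0.242]+[0.936,\,0.224]>0.355>0.352,$$

this block is positive definite. The other rows have positive coefficients and the other links are nonnegative, so the state is stable.

Summing (15) gives $\sum_{j<n}\sin d_j<(1-\cos33^\circ)/\sqrt2<0.115$. As $1-\cos d=\tan(d/2)\sin d$ and $d_j<6^\circ$ for $j<n$,

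$$\sum_{j=1}^n(1-\cos d_j)<0.115\tan3^\circ+1-\cos65.6^\circ<0.6 .$$

Hence

$$I>\frac1{\sqrt2}\left(1-\frac{1.2}{L}\right), \tag{17}$$

which is (C). Already $L=4$ gives $I>0.49$, and the limit $1/\sqrt2$ is 70% above $\sqrt2-1$.

The same construction works in a strip of $L$ rows with free edges. Equation (16) is replaced by $\sqrt2\sin d_n=\cos\epsilon_{n-1}$. Then $d_n<45^\circ$ and every stiffness is positive. Also $\sum_{j\le n}\sin d_j<1/\sqrt2$, which gives $I>(1-0.6/L)/\sqrt2$.

Finally I show that for small $\mu$ no longer period across the current can help. Take any stable state of period $2\times L$ with $J=0$, and put $m=\langle\cos d_j\rangle$. Shifting $\phi$ and all $d_j$ by $\pi$ if necessary, we may assume $m\ge0$. The staggered mode must have $Q\ge0$, which means $2(1-\mu)^2cm+4\langle\mu^2k_j+k_j'\rangle\ge0$. By (9) this is

$$cm\ge2\langle V(\cos t_j)\rangle,\qquad V=\frac{1}{2(1-\mu)^2}\left(\frac{(1-\mu^2)^2}{W}-(1+\mu^2)W\right). \tag{18}$$

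The function $V$ is convex in $W^2$, and hence in $\cos t$. At $\cos t=1$ its value is $c_1/2$ and its slope is $B$, where

$$c_1=\frac{2\mu}{1-\mu}=\sqrt{1-I_{c1}^2},\qquad B=\frac{\mu(1+\mu+\mu^2)}{(1-\mu)^3}.$$

Since $1-\cos t_j\le2(1-\cos d_j)+2(1-\cos d_{j+1})$, the tangent bound in (18) gives $cm\ge c_1-8B(1-m)$. The Cauchy–Schwarz inequality gives $I_{c1}|I|+c_1cm\le m$. Together they yield

$$I_{c1}|I|\le I_{c1}^2-(1-8c_1B)(1-m). \tag{19}$$

The product $8c_1B=16\mu^2(1+\mu+\mu^2)/(1-\mu)^4$ increases with $\mu$ and is below $0.98$ at $\mu=0.16$. So $|I|\le I_{c1}$ for $\mu\le0.16$, which is (D). By (6), every smaller current is attained.

In conclusion, the critical current of the ground-state branch is not the largest current that the fully frustrated array can carry at zero voltage. On a cylinder the supremum is the unfrustrated value. Without transverse current, $I_{c2}$ is exceeded for every $1/3\le\mu\le1$, and the uniform array carries currents arbitrarily close to $1/\sqrt2$.

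These states are metastable. I do not claim that a slow ramp from the ground state reaches them, so there is no conflict with the thresholds observed in [3,5,6]. Their margin of stability shrinks as the limits are approached. In particular, (15) gives $\sqrt2\sin d_j\le d_{j+1}^2/8$, so the transverse stiffness at the middle of a stripe falls doubly exponentially with $L$, and the short periods are the ones to look for in experiments. The exact maximum at $J=0$, and the question whether (1) can be exceeded throughout $0.16<\mu<1/3$, remain open.
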